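\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\Jan}{\mathrm{Jan}}
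\newcommand{\Up}{\mathrm{Up}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Intuitionistic logic at every level of uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuyper's $n$-uniform degrees $\M_n$, for $n\in\omega+1$, form a hierarchy of Brouwer algebras running from the Medvedev lattice to the Muchnik lattice. We construct one $\Sigma^0_3$ mass problem $\A$ such that, for every $n$, the factor $\M_n/\A$ contains the free Brouwer algebra on countably many generators, and hence has intuitionistic propositional logic as its theory. This proves Kuyper's conjecture about levels $2$ and $3$. A factor with this theory can be obtained from an upwards closed mass problem exactly when $n\geq 2$, and from a co-countable upwards closed one exactly when $n\geq 3$. We also answer a question of Kuyper by showing that $\M_0$ and $\M_1$ are not elementarily equivalent. It follows that no two levels are.
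\end{abstract}

\maketitle

\section{Introduction}

A \emph{mass problem} is a subset of $\omega^\omega$, whose members are regarded as its solutions. Medvedev reducibility asks for one algorithm which turns all solutions of one problem into solutions of another, whereas Muchnik reducibility lets the algorithm depend on the solution. Building on work of Higuchi and Kihara \cite{hk}, Kuyper \cite{levels} interpolated between the two by letting the choice of algorithm depend on a $\Pi^0_n$-condition. The resulting degree structures are denoted by $\M_n$. The Medvedev lattice is $\M_0$, and the Muchnik lattice is added to the hierarchy as $\M_\omega$.

Each $\M_n$ is a Brouwer algebra, and so has a propositional theory. This theory contains $\neg p\vee\neg\neg p$, so to obtain intuitionistic propositional logic (IPC) one passes to a principal factor $\M_n/\A$. Skvortsova \cite{skvortsova} found a factor with theory IPC for the Medvedev lattice, and Sorbi and Terwijn \cite{sorbi-terwijn} found one for the Muchnik lattice. More natural examples were given by Kuyper \cite{kuyper-muchnik,kuyper-medvedev}. Recently, Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} proved the analogous results for problems whose solutions are partial functions.

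For the intermediate levels, Kuyper \cite{levels} obtained such a factor for $n=1$ and a different one for $n\geq 4$. The first proof needs upwards closed mass problems to be meet-irreducible, which fails from level $2$ on. The second needs to distinguish between certain $\Sigma^0_5$-classes. Kuyper conjectured that factors with theory IPC exist for $n=2$ and $n=3$ as well, and that the theory of $\M_2$ and $\M_3$ is Jankov's logic $\Jan=\IPC+(\neg p\vee\neg\neg p)$ \cite[Conjecture 7.3]{levels}. He also separated the first-order theories of all pairs of levels other than $\M_0$ and $\M_1$, and asked about this last pair \cite[Question 8.5]{levels}. We settle both problems.

After recalling the definitions in section \ref{sec-prelim}, we introduce our main tool in section \ref{sec-supports}. A \emph{support} assigns a set of numbers to each Turing degree, in such a way that any one number can be added by moving to a higher degree. Using independent $\Pi^0_1$-classes and the hyperimmune-free basis theorem, we construct a support which is $\Sigma^0_3$, and therefore simple enough to be used in a $2$-reduction.

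Section \ref{sec-category} contains a category argument for the levels $n\leq 2$. It extends results of Skvortsova and Kuyper from levels $0$ and $1$ to non-meagre problems at level $2$. One consequence is that the factor which Kuyper used for $n\geq 4$ does not have theory IPC when $n=2$.

In section \ref{sec-theory} we prove the conjecture in a stronger form (Theorem \ref{thm-main}). A single $\Sigma^0_3$ mass problem $\A$ satisfies $\Th(\M_n/\A)=\IPC$ for all $n\in\omega+1$, the Medvedev and Muchnik lattices included. Moreover, a single sequence of mass problems generates a free Brouwer algebra in all of these factors. We also determine the finite subalgebras of each $\M_n$, extending Sorbi's theorem \cite{sorbi} for the Medvedev lattice. We then show that IPC is the theory of a factor by an upwards closed problem if and only if $n\geq 2$, and of a factor by a co-countable upwards closed problem if and only if $n\geq 3$ (Theorem \ref{thm-thresholds}).

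Lastly, in section \ref{sec-elementary} we give a sentence which holds in $\M_0$ and fails at every other level. It rests on the observation that a $1$-reduction can test two reals for equality, while a Medvedev reduction has only countably many finite strings on which to base a decision.

We write $\oplus$ for joins and $\otimes$ for meets, $\Phi_e$ for the $e$th Turing functional, $\conc$ for concatenation, and $\cyl{\sigma}$ for the class of functions extending the string $\sigma$. Finite subsets of $\omega$ are identified with their canonical indices. A mass problem is called \emph{Muchnik} if it is upwards closed under Turing reducibility. In a Brouwer algebra we always assume $0\neq 1$. Results of \cite{levels} are numbered as in its arXiv version. Background on computability can be found in \cite{dh}, and on Kripke semantics in \cite{cz}.

\section{The $n$-uniform degrees}\label{sec-prelim}

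This section collects the definitions and basic facts that we need.

\begin{defi}{\rm(\cite[Definition 2.1]{levels})}
For $n\in\omega$ and mass problems $\A,\B$, we write $\A\leq_n\B$ if there are uniformly $\Pi^0_n$-classes $\V_0,\V_1,\dots$ covering $\B$ and a computable sequence $e_0,e_1,\dots$ such that $\Phi_{e_i}(f)\in\A$ whenever $f\in\B\cap\V_i$. We write $\A\leq_\omega\B$ if every member of $\B$ computes a member of $\A$. For $n\in\omega+1$, the degree structure of the preorder $\leq_n$ is $\M_n$.
\end{defi}

A \emph{Brouwer algebra} is a bounded distributive lattice in which, for all $a$ and $b$, there is a least $c$ with $a\oplus c\geq b$. This element is denoted by $a\to b$.

\begin{prop}{\rm(\cite[section 2]{levels})}\label{prop-basic}
\begin{enumerate}[\rm(i)]
\item The relation $\leq_0$ is Medvedev reducibility, and $\A\leq_n\B$ implies $\A\leq_m\B$ for $n\leq m\leq\omega$.
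\item Allowing uniformly $\Sigma^0_{n+1}$-classes $\V_i$ does not change the relation $\leq_n$.
\item Every $\M_n$ is a Brouwer algebra. Its least and greatest elements are the degrees of $\omega^\omega$ and $\emptyset$, and its join and meet are induced by
\[\A\oplus\B=\{f\oplus g\mid f\in\A,\ g\in\B\},\qquad \A\otimes\B=0\conc\A\cup 1\conc\B.\]
\end{enumerate}
\end{prop}

For a mass problem $\A$ of non-zero degree $a$, we identify the principal factor $\M_n/\A$ with the interval $[0,a]$. This is a Brouwer algebra with greatest element $a$, and its operations $\oplus$, $\otimes$ and $\to$ are those of $\M_n$.

A propositional formula is evaluated in a Brouwer algebra $L$ by reading conjunction, disjunction, implication and falsity as $\oplus$, $\otimes$, $\to$ and $1$. The \emph{theory} $\Th(L)$ consists of the formulas which always take the value $0$, and it contains IPC. Embeddings are required to preserve $0,1,\oplus,\otimes$ and $\to$. Thus $\Th(L')\subseteq\Th(L)$ if $L$ embeds into $L'$.

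For a poset $Q$, we let $\Up(Q)$ be the Brouwer algebra of upsets of $Q$ under reverse inclusion. Its join is intersection, its meet is union, and
\[U\to V=\{p\mid \forall q\succeq p\,(q\in U\Rightarrow q\in V)\}.\]
Every finite Brouwer algebra is isomorphic to $\Up(Q)$ for some finite $Q$, and its element $0$ is meet-irreducible exactly when $Q$ is \emph{rooted}, i.e.\ has a least element.

\section{Supports}\label{sec-supports}

In this section we construct the maps which will carry Kripke models into the Turing degrees.

\begin{defi}
A \emph{support} is a map $s$ from $\omega^\omega$ to the power set of $\omega$ such that:
\begin{enumerate}[(S1)]
\item if $f\leq_T g$, then $s(f)\subseteq s(g)$;
\item if $f$ is computable, then $s(f)=\emptyset$;
\item for all $f$ and all $j\in\omega$ there is a $g\geq_T f$ with $s(g)=s(f)\cup\{j\}$.
\end{enumerate}
We say that $s$ is $\Sigma^0_m$ (or $\Pi^0_m$) if the relation $i\in s(f)$ is.
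\end{defi}

By iteration, (S3) also holds with any finite set in place of $\{j\}$. Here is a simple example.

\begin{prop}\label{prop-pi3}
There is a $\Pi^0_3$ support $s$ such that $s(f)=\omega$ for all but countably many $f$.
\end{prop}
\begin{proof}
Let $X\leq_T\emptyset'$ be $1$-generic. Write $X^{[i]}$ for its $i$th column and $X^{[\neq i]}$ for the join of the other columns. Then $X$ is low, and $X^{[i]}\not\leq_T X^{[\neq i]}$ for all $i$ (see \cite[Theorem 8.20.1]{dh}). Put
\[s(f)=\{i\mid f\not\leq_T X^{[\neq i]}\}.\]
Properties (S1) and (S2) are immediate, and $g=f\oplus X^{[j]}$ satisfies (S3). If $f\not\leq_T X$, then $s(f)=\omega$.

The relation $\Phi_e(X^{[\neq i]})(x){\downarrow}=y$ is computable in $X'$, so it is $\Delta^0_2$. Since $i\notin s(f)$ is equivalent to $\exists e\forall x\,(\Phi_e(X^{[\neq i]})(x){\downarrow}=f(x))$, it is a $\Sigma^0_3$ relation.
\end{proof}

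For level $2$ we need a $\Sigma^0_3$ support, and we obtain one by replacing the columns of $X$ with $\Pi^0_1$-classes. A class is \emph{Turing independent} if none of its members is computable from finitely many (possibly zero) of the others. The next lemma is a variant of constructions of Jockusch and Soare \cite{js} and of Binns and Simpson \cite{binns-simpson}, the latter of which was used to embed distributive lattices. We include the proof because we need independence also for tuples containing several members of the same class.

\begin{lem}\label{lem-independent}
There are pairwise disjoint, uniformly $\Pi^0_1$-classes $\PP_0,\PP_1,\ldots\subseteq 2^\omega$, each of size continuum, whose union is Turing independent.
\end{lem}
\begin{proof}
A \emph{node} is a pair $\nu=(i,\sigma)\in\omega\times 2^{<\omega}$. Its \emph{level} is $i+|\sigma|$, and its \emph{extensions} are the nodes $\nu\conc\tau=(i,\sigma\conc\tau)$. We build uniformly computable maps $\psi_t$ from nodes to binary strings, such that $\psi_t(\nu\conc 0)$ and $\psi_t(\nu\conc 1)$ are always incomparable extensions of $\psi_t(\nu)$. We start with $\psi_0(i,\sigma)=\sigma$. To \emph{move} $\nu$ to an extension $\nu'$ at stage $t$ is to put $\psi_{t+1}(\nu\conc\tau)=\psi_t(\nu'\conc\tau)$ for all $\tau$. Values not affected by a move are kept.

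A \emph{requirement of level $m$} is a tuple $(e,\nu,\mu_1,\dots,\mu_k)$, where $k\geq 0$, $e\leq m$, and $\nu,\mu_1,\dots,\mu_k$ are distinct nodes of level $m$. There are finitely many requirements of each level, and initially all are unmarked. The requirement \emph{needs attention} at stage $t\geq m$ if it is unmarked and there are $b\in\{0,1\}$ and extensions $\mu_l'$ of $\mu_l$, of level at most $t$, such that
\begin{equation}\label{eq-attention}
\Phi_e\bigl(\psi_t(\mu_1')\oplus\dots\oplus\psi_t(\mu_k')\bigr)\supseteq\psi_t(\nu\conc b)
\end{equation}
by computations of at most $t$ steps. At stage $t$ we act for a requirement of least level which needs attention, if there is one. We move each $\mu_l$ to $\mu_l'$ and $\nu$ to $\nu\conc(1-b)$, mark the requirement, and unmark all requirements of higher level.

By induction on $m$, there are only finitely many actions of level $m$. Such an action changes no values on lower levels, and on level $m$ it only replaces values by extensions. Hence $\psi=\lim_t\psi_t$ exists. Let $\PP_{i,t}$ be the class of paths through the perfect tree $\psi_t(i,\cdot)$, and let $\PP_i=\bigcap_t\PP_{i,t}$. These classes are uniformly $\Pi^0_1$. The ranges of the maps $\psi_t(i,\cdot)$ decrease with $t$ and every level settles, so $\PP_i$ is the class of paths through the perfect tree $\psi(i,\cdot)$.

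Suppose that $(i,Y),(j_1,Y_1),\dots,(j_k,Y_k)$ are distinct pairs with $Y\in\PP_i$, $Y_l\in\PP_{j_l}$ and $Y=\Phi_e(Y_1\oplus\dots\oplus Y_k)$. Ruling this out proves both disjointness and independence. For large enough $m\geq e$, these paths pass through distinct nodes $\nu,\mu_1,\dots,\mu_k$ of level $m$. Choose $b$ with $\psi(\nu\conc b)\subseteq Y$. If we take extensions $\mu_l'$ far enough along $Y_l$, then \eqref{eq-attention} holds for all large $t$. Since there are only finitely many actions of level at most $m$, the requirement $(e,\nu,\mu_1,\dots,\mu_k)$ must be marked from some stage on.

After its last action there is no action of lower level, so from then on the values on level $m$ are only extended. That action therefore makes the output of $\Phi_e$ on $\psi(\mu_1)\oplus\dots\oplus\psi(\mu_k)$ disagree with $\psi(\nu)$. This contradicts $Y=\Phi_e(Y_1\oplus\dots\oplus Y_k)$.
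\end{proof}

It is tempting to put $i\in s(f)$ when $f$ computes a member of $\PP_i$. The difficulty is (S3): an arbitrary $f$ might turn members of $\PP_j$ into members of $\PP_i$ without computing either. We therefore put $i$ into the support of such an $f$ from the start. Compactness keeps the resulting condition $\Sigma^0_3$.

\begin{thm}\label{thm-support}
There is a $\Sigma^0_3$ support.
\end{thm}
\begin{proof}
Take the classes $\PP_i$ from Lemma \ref{lem-independent}, and uniformly computable trees $T_i\subseteq 2^{<\omega}$ having them as their classes of paths. For a tuple $w=(j_1,\dots,j_k,a,e)$ with $k\geq 0$, let $\Q_w^f$ be the intersection of $\PP_{j_1}\times\dots\times\PP_{j_k}$ with the $a$th $\Pi^0_1(f)$-subclass of $(2^\omega)^k$. The indices $j_l$ need not be distinct, and the empty product consists of the empty tuple. Call $w$ an \emph{$i$-witness for $f$} if
\begin{enumerate}[(a)]
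\item $j_l\neq i$ for all $l$;
\item $\Q_w^f\neq\emptyset$;
\item $\Phi_e(f\oplus\bar Y)\in\PP_i$ for all $\bar Y\in\Q_w^f$.
\end{enumerate}
Let $s(f)$ be the set of $i$ such that there is an $i$-witness for $f$.

By compactness, (b) is $\Pi^0_1$ in $w$ and $f$. Condition (c) says that
\[\forall m\,\forall\bar Y\in(2^\omega)^k\,\bigl(\bar Y\notin\Q_w^f\ \vee\ \Phi_e(f\oplus\bar Y)\restriction m\,{\downarrow}\in T_i\bigr).\]
The matrix is $\Sigma^0_1$, and by compactness it remains so after quantifying over $\bar Y$. Hence being an $i$-witness for $f$ is a $\Pi^0_2$ relation, and $s$ is $\Sigma^0_3$.

If $f\leq_T g$, we can turn an $i$-witness for $f$ into one for $g$ by changing $a$ and $e$, which gives (S1). An $i$-witness for a computable function would give a member of $\PP_i$ computable from finitely many members of the other classes. So (S2) follows from Lemma \ref{lem-independent}.

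For (S3), fix $f$ and $j$. By the hyperimmune-free basis theorem \cite{js}, relativised to $f$, there is a $Y\in\PP_j$ such that every function computable in $f\oplus Y$ is bounded by a function computable in $f$. Let $g=f\oplus Y$. Then $s(f)\subseteq s(g)$, and $j\in s(g)$ by a witness with $k=0$. Now let $i\neq j$, and let $w=(j_1,\dots,j_k,a,e)$ be an $i$-witness for $g$. We have to find an $i$-witness for $f$.

The class
\[\mathcal{Z}=\{Z\in 2^\omega\mid w\text{ is an $i$-witness for }f\oplus Z\}\]
is $\Pi^0_2(f)$ and contains $Y$. We shrink it to a $\Pi^0_1(f)$-class by a standard argument (compare \cite{simpson}). Write $\mathcal{Z}=\{Z\mid\forall m\exists t\,\rho(m,Z\restriction t)\}$ with $\rho$ computable in $f$. The function sending $m$ to the least $t$ with $\rho(m,Y\restriction t)$ is computable in $f\oplus Y$, so it is bounded by some $b\leq_T f$. Then
\[\mathcal{R}=\{Z\in\PP_j\mid\forall m\,\exists t\leq b(m)\ \rho(m,Z\restriction t)\}\]
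is a $\Pi^0_1(f)$-class with $Y\in\mathcal{R}\subseteq\mathcal{Z}$. Therefore
\[\{(Z,\bar Y)\mid Z\in\mathcal{R}\text{ and }\bar Y\in\Q_w^{f\oplus Z}\}\]
is a non-empty $\Pi^0_1(f)$-subclass of $\PP_j\times\PP_{j_1}\times\dots\times\PP_{j_k}$. The $f$-computable functional $(Z,\bar Y)\mapsto\Phi_e((f\oplus Z)\oplus\bar Y)$ maps it into $\PP_i$. As $j\neq i$, this shows that $i\in s(f)$.
\end{proof}

\section{Muchnik problems at the levels $n\leq 2$}\label{sec-category}

Skvortsova \cite{skvortsova} showed that the degree $u$ of a Muchnik problem satisfies
\[u\to(b\otimes c)=(u\to b)\otimes(u\to c)\]
in $\M_0$, and Kuyper \cite[Proposition 6.1]{levels} showed the same for $\M_1$. In this section we adapt their arguments to infinitely many problems at once, and extend them to level $2$ for non-meagre problems. We start with a familiar coding argument.

\begin{lem}\label{lem-coding}
Let $\W\subseteq\omega^\omega$ be a $\Pi^0_2(f)$-class which is dense in $\cyl{\sigma}$. For every $g$ there is an $h\in\W\cap\cyl{\sigma}$ with $g\leq_T h\oplus f$. Such an $h$ can be computed from $g\oplus f$, uniformly in $\sigma$ and an index for $\W$.
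\end{lem}
\begin{proof}
Write $\W=\bigcap_m\bigcup_{\tau\in O_m}\cyl{\tau}$, where the $O_m$ are uniformly $f$-c.e.\ sets of strings which are closed under extension. Let $\sigma_0=\sigma$. Given $\sigma_m$, let $\tau_m$ be the first extension of $\sigma_m$ enumerated into $O_m$, which exists by density, and put $\sigma_{m+1}=\tau_m\conc g(m)$. Then $h=\bigcup_m\sigma_m$ is in $\W\cap\cyl{\sigma}$. From $h\oplus f$ we successively recover $\tau_0,g(0),\tau_1,g(1),\dots$.
\end{proof}

\begin{prop}\label{prop-category}
Let $n\leq 2$ and $K\subseteq\omega$. For $k\in K$ let $\UU_k$ be a non-empty Muchnik problem, which is non-meagre if $n=2$. Let $\CC,\B_0,\B_1,\dots$ be mass problems such that
\[\bigcup_{l\in\omega}l\conc\B_l\ \leq_n\ \Bigl(\bigcup_{k\in K}k\conc\UU_k\Bigr)\oplus\CC.\]
Then there is a $\Sigma^0_{n+1}$ relation $R(f,k,l,e)$ such that, for all $f\in\CC$ and $k\in K$:
\begin{enumerate}[\rm(i)]
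\item there are $l$ and $e$ with $R(f,k,l,e)$;
\item if $R(f,k,l,e)$, then $\Phi_e(g\oplus f)\in\B_l$ for all $g\in\UU_k$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $n=0$, and let the reduction be given by a single functional $\Phi$. Let $e(k,\sigma)$ be an index for the functional which sends $g\oplus f$ to $\Phi((k\conc\sigma\conc g)\oplus f)$ with its first value removed. Let $R(f,k,l,e)$ hold if there is a $\sigma$ with $\Phi((k\conc\sigma)\oplus f)(0){\downarrow}=l$ and $e=e(k,\sigma)$. Then (i) holds because $\UU_k$ is non-empty, and (ii) holds because $\sigma\conc\UU_k\subseteq\UU_k$.

Now let $n\in\{1,2\}$, and let the reduction be given by the $\Pi^0_n$-classes $\V_i$ and the indices $e_i$. Put
\[\gamma_k^f(h)=(k\conc(h\oplus f))\oplus f,\qquad \W^f_{k,i}=\{h\mid\gamma_k^f(h)\in\V_i\}.\]
The classes $\W^f_{k,i}$ are uniformly $\Pi^0_n(f)$. Given $f$ and $k$, say that $(i,\sigma)$ \emph{yields} $l$ if, for $h$ extending $\sigma$, the computation $\Phi_{e_i}(\gamma_k^f(h))(0)$ halts with output $l$ without reading $h$ beyond $\sigma$. This is a $\Sigma^0_1$-condition.

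The condition that $\W^f_{k,i}$ is dense in $\cyl{\sigma}$ is $\Pi^0_n$. Indeed, for $n=1$ it says that no basic open set enumerated into the complement meets $\cyl{\sigma}$. For $n=2$, by the Baire category theorem and in the notation of Lemma \ref{lem-coding}, it says that for every $m$, every extension of $\sigma$ has an extension in $O_m$.

Let $e(k,i,\sigma)$ be an index, found effectively, for the following functional. On input $g\oplus f$, it computes $h$ by applying the procedure of Lemma \ref{lem-coding} to $\W^f_{k,i}$ and $\sigma$, and it outputs $\Phi_{e_i}(\gamma_k^f(h))$ with the first value removed. Let $R(f,k,l,e)$ hold if there is a pair $(i,\sigma)$ which yields $l$, such that $\W^f_{k,i}$ is dense in $\cyl{\sigma}$ and $e=e(k,i,\sigma)$. This relation is $\Sigma^0_{n+1}$.

Fix $f\in\CC$ and $k\in K$. For (ii), let $(i,\sigma)$ be as in the definition of $R$, let $g\in\UU_k$, and let $h$ be as above. Then $h\oplus f\geq_T g$, so $h\oplus f\in\UU_k$. Since $\gamma_k^f(h)\in\V_i$ and $h$ extends $\sigma$, we get $\Phi_{e_i}(\gamma_k^f(h))\in l\conc\B_l$, as required.

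For (i), let $J$ be the $f$-c.e.\ set of pairs $(i,\sigma)$ which yield some number. Then
\[\UU_k\subseteq\{h\mid h\oplus f\in\UU_k\}\subseteq\mathcal{X},\quad\text{where }\mathcal{X}=\bigcup_{(i,\sigma)\in J}\bigl(\W^f_{k,i}\cap\cyl{\sigma}\bigr).\]
Suppose (i) fails. Since $(i,\sigma)\in J$ implies $(i,\tau)\in J$ for all $\tau\supseteq\sigma$, every class in this union is then nowhere dense, so $\mathcal{X}$ is meagre. For $n=2$ this contradicts the assumption on $\UU_k$. For $n=1$, the complement of $\mathcal{X}$ is a dense $\Pi^0_2(f)$-class. Applying Lemma \ref{lem-coding} to it and to any $g\in\UU_k$, we find an $h\notin\mathcal{X}$ with $h\oplus f\in\UU_k$, which is again a contradiction.
\end{proof}

Kreisel and Putnam \cite{kp} showed that the formula
\[\mathrm{KP}:\quad(\neg p\to q\vee r)\to((\neg p\to q)\vee(\neg p\to r))\]
is not in IPC. The following corollary goes back to \cite{skvortsova} for $n=0$, and is implicit in \cite{levels} for $n=1$.

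\begin{cor}\label{cor-kp}
Let $n\leq 2$, and let $\TT\neq\omega^\omega$ be a Muchnik problem, which is non-meagre if $n=2$. Then $\mathrm{KP}\in\Th(\M_n/\TT)$.
\end{cor}
\begin{proof}
Let $p,q,r$ be interpreted by the degrees of $\A,\B_0,\B_1$, and let
\[\N=\{f\mid\forall g\in\A\,(g\oplus f\in\TT)\}.\]
This is a Muchnik problem containing $\TT$. We have $\A\oplus\N\subseteq\TT$, and $\TT\leq_n\A\oplus\CC$ implies $\CC\subseteq\N$. So $\neg p$ is interpreted by the degree of $\N$. If $\N$ is empty, then $\neg p\to q$ has value $0$ and we are done.

Otherwise, let $\CC$ represent the value of $\neg p\to q\vee r$, so that $\B_0\otimes\B_1\leq_n\N\oplus\CC$. Apply Proposition \ref{prop-category} with $K=\{0\}$, $\UU_0=\N$ and $\B_l=\emptyset$ for $l\geq 2$. Put
\[\D_l=\{e\conc f\mid\forall g\in\N\,(\Phi_e(g\oplus f)\in\B_l)\}.\]
Sending $f$ to $l\conc e\conc f$ on the $\Sigma^0_{n+1}$-class $\{f\mid R(f,0,l,e)\}$ shows that $\D_0\otimes\D_1\leq_n\CC$. Since $\B_l\leq_0\N\oplus\D_l$, the value of $(\neg p\to q)\vee(\neg p\to r)$ lies below the degree of $\D_0\otimes\D_1$, and hence below that of $\CC$.
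\end{proof}

\section{Propositional theories of the $n$-uniform degrees and their factors}\label{sec-theory}

We now define a countable Brouwer algebra $\BB$ and embed it into a factor of every $\M_n$, using the same mass problems at all levels.

Fix an effective list of all finite rooted Kripke models for the variables $x_0,x_1,\dots$ in which all but finitely many variables are false everywhere. Let $(\omega,\preceq)$ be the disjoint union of the underlying posets, coded so that from any point we can compute the finite model to which it belongs. We call these models the \emph{components}. Let $F$ be obtained from $(\omega,\preceq)$ by adding a least element $\bot$ and a greatest element $\top$.

\begin{defi}
Let $\BB$ be the set of computable upsets of $F$ which contain $\top$, ordered by reverse inclusion.
\end{defi}

This set is closed under union and intersection. It is also closed under the implication of $\Up(F)$, because for each $p\neq\bot$ we can compute the finite set of points above $p$. Thus $\BB$ is a Brouwer algebra with $0=F$ and $1=\{\top\}$.

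\begin{lem}\label{lem-algebra}
The free Brouwer algebra on countably many generators embeds into $\BB$. So does every finite Brouwer algebra in which $0$ is meet-irreducible.
\end{lem}
\begin{proof}
Let $U_j\in\BB$ consist of $\top$ and the points of $\omega$ at which $x_j$ is true. For each component $Q$, the map $U\mapsto U\cap Q$ is a homomorphism from $\BB$ to $\Up(Q)$. So a point of $Q$ belongs to $\phi(U_0,U_1,\dots)$ if and only if it forces $\phi$ in $Q$. By the finite model property of IPC, formulas which are inequivalent in IPC get different values. Hence the $U_j$ generate a free algebra.

Next, let $Q$ be a finite rooted poset, which we identify with a component. Define $\eta:F\setminus\{\top\}\to Q$ to be the identity on $Q$, to send $\bot$ to the root of $Q$, and to send all other points to one fixed maximal element of $Q$. Then $\eta$ is surjective, and for every $p$ it maps the points above $p$ onto the points above $\eta(p)$. It follows that $W\mapsto\eta^{-1}(W)\cup\{\top\}$ embeds $\Up(Q)$ into $\BB$.
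\end{proof}

To connect $F$ with supports we send a chain to its maximum, a device also used in polyhedral semantics for IPC \cite{bmmp}. For $D\subseteq\omega$, let
\[\pi(D)=\begin{cases}\bot&\text{if }D=\emptyset,\\ \max_\preceq D&\text{if $D$ is a non-empty $\preceq$-chain,}\\ \top&\text{if $D$ is not a $\preceq$-chain.}\end{cases}\]
This is well-defined since all chains are finite. Put $S_\bot=\emptyset$, and $S_q=\{q\}$ for $q\in\omega$. The following properties are immediate.
\begin{enumerate}[(P1)]
\item If $D\subseteq D'$, then $\pi(D)\preceq\pi(D')$.
\item Every $D$ has a finite subset $S$ with $\pi(S)=\pi(D)$.
\item If $\pi(D)\preceq q\neq\top$, then $\pi(S_q)=\pi(D\cup S_q)=q$.
\end{enumerate}

Let $s$ be a support. From now on $S$ and $T$ range over finite subsets of $\omega$. For $U\in\BB$ we define
\begin{align*}
\alpha(U)&=\{S\conc f\mid\pi(S)\in U\text{ and }S\subseteq s(f)\},\\
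\beta(U)&=\{f\mid\pi(s(f))\in U\},
\end{align*}
and we let $\A_s=\alpha(\{\top\})$ and $\TT_s=\beta(\{\top\})$. So $\TT_s$ is the Muchnik problem of finding a function whose support is not a chain, while a solution of $\A_s$ also has to exhibit a finite part of the support which is not a chain.

\begin{thm}\label{thm-embedding}
Let $s$ be a support and let $n\in\omega+1$. Assume that
\begin{enumerate}[\rm(a)]
\item $s$ is $\Sigma^0_{m+1}$ for some finite $m\leq n$, or
\item $n\leq 1$.
\end{enumerate}
Then $\alpha$ induces an embedding of $\BB$ into $\M_n/\A_s$. In case {\rm(a)} we also have $\alpha(U)\equiv_n\beta(U)$ for all $U\in\BB$, and in particular $\A_s\equiv_n\TT_s$.
\end{thm}
\begin{proof}
We begin with the lattice structure, for which neither assumption is needed. If $U\supseteq V$, then $\alpha(U)\supseteq\alpha(V)$ and so $\alpha(U)\leq_0\alpha(V)$. In particular every $\alpha(U)$ reduces to $\A_s$. The problem $\alpha(F)$ has a computable member, with $S=\emptyset$.

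Suppose that $q\in V\setminus U$. Then $q\neq\top$, and by (S2) and (S3) there is an $f$ with $s(f)=S_q$. We have $S_q\conc f\in\alpha(V)$. If this function computed some $T\conc h\in\alpha(U)$, then $T\subseteq s(h)\subseteq S_q$, so $q\succeq\pi(T)\in U$, a contradiction. Hence $\alpha(U)\not\leq_\omega\alpha(V)$, and the induced map is injective.

The functional $(S\conc f)\oplus(T\conc g)\mapsto(S\cup T)\conc(f\oplus g)$ shows that $\alpha(U\cap V)\leq_0\alpha(U)\oplus\alpha(V)$. Given $S\conc f\in\alpha(U\cup V)$ we can decide whether $\pi(S)\in U$, which shows that $\alpha(U)\otimes\alpha(V)\leq_0\alpha(U\cup V)$. The reverse reductions hold by monotonicity, so joins and meets are preserved.

It follows that $\alpha(U)\oplus\alpha(U\to V)\geq_0\alpha(V)$. To see that implication is preserved, we therefore fix a mass problem $\CC$ with
\begin{equation}\label{eq-residual}
\alpha(V)\leq_n\alpha(U)\oplus\CC,
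\end{equation}
and we prove that $\alpha(U\to V)\leq_n\CC$.

\medskip
\emph{Case} (a). Let $W\in\BB$. Removing the first value of a function shows that $\beta(W)\leq_0\alpha(W)$. Conversely, the classes $\{f\mid S\subseteq s(f)\}$ with $\pi(S)\in W$ are uniformly $\Sigma^0_{m+1}$, and they cover $\beta(W)$ by (P2). On the class belonging to $S$ we send $f$ to $S\conc f$. This gives $\alpha(W)\leq_m\beta(W)$, so $\alpha(W)\equiv_n\beta(W)$.

It now suffices to show that $\CC\subseteq\beta(U\to V)$. Let $f\in\CC$ and $\pi(s(f))\preceq q\in U$. We need to show that $q\in V$, and we may assume that $q\neq\top$. By (S3) there is a $g\geq_T f$ with $s(g)=s(f)\cup S_q$, and $\pi(s(g))=q$ by (P3). The function $(S_q\conc g)\oplus f$ belongs to $\alpha(U)\oplus\CC$ and has the same Turing degree as $g$. By \eqref{eq-residual}, $g$ therefore computes some $T\conc h\in\alpha(V)$. Then $T\subseteq s(h)\subseteq s(g)$, so $q\succeq\pi(T)\in V$, and hence $q\in V$.

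\medskip
\emph{Case} (b). Here a reduction may be unable to enumerate $s(f)$. Instead we use \eqref{eq-residual} to enumerate a sufficiently large part of it.

Let $\UU_S=\{g\mid S\subseteq s(g)\}$, which is a non-empty Muchnik problem by (S1) and (S3). Let $K$ be the computable set $\{S\mid\pi(S)\in U\}$. Let $\B_T=\UU_T$ if $\pi(T)\in V$, and let $\B_T=\emptyset$ otherwise. Then $\alpha(U)=\bigcup_{S\in K}S\conc\UU_S$ and $\alpha(V)=\bigcup_T T\conc\B_T$, so Proposition \ref{prop-category} applies to \eqref{eq-residual} and gives a relation $R$. Define
\[D(f)=\bigcup\{T\setminus S\mid S\in K\text{ and }\exists e\,R(f,S,T,e)\}.\]
The relation $i\in D(f)$ is $\Sigma^0_{n+1}$. We claim that every $f\in\CC$ satisfies
\begin{equation}\label{eq-claim}
D(f)\subseteq s(f)\quad\text{and}\quad\pi(D(f))\in U\to V.
\end{equation}

Suppose that $S\in K$ and $R(f,S,T,e)$. Choose $g\geq_T f$ with $s(g)=s(f)\cup S$. Then $g\in\UU_S$, so $\Phi_e(g\oplus f)$ is a member of $\B_T$ which is computable in $g$. Consequently
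\begin{equation}\label{eq-answer}
\pi(T)\in V\quad\text{and}\quad T\subseteq s(g)=s(f)\cup S.
\end{equation}
This proves the first half of \eqref{eq-claim}.

For the second half, let $\pi(D(f))\preceq q\in U$, where we may again assume that $q\neq\top$. Then $S_q\in K$, so there are $T$ and $e$ with $R(f,S_q,T,e)$. By the definition of $D(f)$ we have $T\subseteq D(f)\cup S_q$. Thus $\pi(T)\preceq q$ by (P1) and (P3). Since $\pi(T)\in V$ by \eqref{eq-answer}, we get $q\in V$, and the claim is proved.

The classes $\{f\mid S\subseteq D(f)\}$ with $\pi(S)\in U\to V$ are uniformly $\Sigma^0_{n+1}$. By \eqref{eq-claim} and (P2) they cover $\CC$. If $f\in\CC$ lies in the class belonging to $S$, then $S\subseteq s(f)$, so $S\conc f\in\alpha(U\to V)$. Hence $\alpha(U\to V)\leq_n\CC$.
\end{proof}

For a $\Sigma^0_3$ support the two cases together cover every level. This gives our main result.

\begin{thm}\label{thm-main}
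There are $\Sigma^0_3$ mass problems $\A$ and $\B_0,\B_1,\dots$ such that, for every $n\in\omega+1$:
\begin{enumerate}[\rm(i)]
\item $\Th(\M_n/\A)=\IPC$;
\item the degrees of $\B_0,\B_1,\dots$ lie in $\M_n/\A$ and freely generate a Brouwer subalgebra of it;
\item a finite Brouwer algebra embeds into $\M_n/\A$ if and only if its element $0$ is meet-irreducible.
\end{enumerate}
\end{thm}
\begin{proof}
Let $s$ be the support from Theorem \ref{thm-support}. Put $\A=\A_s$ and $\B_j=\alpha(U_j)$, where the $U_j$ are as in the proof of Lemma \ref{lem-algebra}. These classes are $\Sigma^0_3$. Theorem \ref{thm-embedding} applies by (b) if $n\leq 1$ and by (a) if $n\geq 2$. Together with Lemma \ref{lem-algebra} this gives (ii), hence (i), and the embeddings in (iii).

The condition in (iii) is necessary because $0$ is meet-irreducible in $\M_n$: if $\CC\otimes\D$ has a computable member, then so does $\CC$ or $\D$.
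\end{proof}

The next corollary contains the remaining part of Kuyper's conjecture. For $n=0$ it is due to Sorbi \cite{sorbi}.

\begin{cor}\label{cor-jan}
Let $n\in\omega+1$. A finite Brouwer algebra embeds into $\M_n$ if and only if its element $0$ is meet-irreducible and its element $1$ is join-irreducible. Consequently, $\Th(\M_n)=\Jan$.
\end{cor}
\begin{proof}
We have just seen that $0$ is meet-irreducible in $\M_n$, and $1$ is join-irreducible because the join of two non-empty problems is non-empty. Both properties pass to subalgebras.

Conversely, let $L$ be finite with both properties. We may assume that $L$ has more than two elements. Then $L\setminus\{1\}$ is an interval $[0,c]$ with $c\neq 0$, and this interval embeds into $\M_n/\A$ by Theorem \ref{thm-main}. Extend the embedding by sending $1$ to the degree of $\emptyset$. In both $L$ and $\M_n$ we have $1\to a=0$ for all $a$, and $a\to 1=1$ for all $a<1$. So the extension is an embedding of $L$ into $\M_n$.

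The same identities show that $\neg p\vee\neg\neg p$ holds in $\M_n$, so $\Jan\subseteq\Th(\M_n)$. By Jankov's theorem \cite{jankov}, every formula outside $\Jan$ fails in $\Up(Q)$ for some finite poset $Q$ with a least and a greatest element. These algebras have both irreducibility properties, so $\Th(\M_n)\subseteq\Jan$.
\end{proof}

The factor in \cite[Theorem 7.1]{levels}, which has theory IPC for $n\geq 4$, is given by a co-countable Muchnik problem. We can now say exactly at which levels factors of this kind exist.

\begin{thm}\label{thm-thresholds}
Let $n\in\omega+1$.
\begin{enumerate}[\rm(i)]
\item There is a Muchnik problem $\TT$ with $\Th(\M_n/\TT)=\IPC$ if and only if $n\geq 2$.
\item There is a co-countable Muchnik problem $\TT$ with $\Th(\M_n/\TT)=\IPC$ if and only if $n\geq 3$.
\end{enumerate}
In each part, one problem $\TT$ works for all $n$ in the given range.
\end{thm}
\begin{proof}
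Take $\TT=\TT_s$ and apply Theorem \ref{thm-embedding}(a) and Lemma \ref{lem-algebra}. For (i) we use the $\Sigma^0_3$ support of Theorem \ref{thm-support}. For (ii) we use the support of Proposition \ref{prop-pi3}, which is $\Sigma^0_4$. In that case $\TT_s$ is co-countable, since it contains every $f$ with $s(f)=\omega$.

The restrictions on $n$ follow from Corollary \ref{cor-kp}, because $\mathrm{KP}\notin\IPC$ and co-countable classes are non-meagre.
\end{proof}

In particular, Kuyper's own factor does not have theory IPC for $n\leq 2$. For that specific factor our results leave one level undecided.

\begin{question}
Let $\mathcal{G}$ consist of the computable functions and the functions of $1$-generic degree below $\emptyset'$. Is $\Th(\M_3/(\omega^\omega\setminus\mathcal{G}))=\IPC$?
\end{question}

\section{Elementary equivalence}\label{sec-elementary}

In this last section we turn to first-order theories. The previous section implies that the levels cannot be told apart by existential sentences, even if implication is in the language.

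\begin{prop}
The structures $\M_n$, for $n\in\omega+1$, all satisfy the same existential sentences in the language $\{0,1,\oplus,\otimes,\to\}$.
\end{prop}
\begin{proof}
Suppose an existential sentence holds in $\M_n$, and fix witnesses. Let $L$ be the bounded sublattice generated by the values of all subterms. It is finite and distributive, so it is a Brouwer algebra. If $a$, $b$ and $a\to b$ all lie in $L$, then $a\to b$ is also the implication computed in $L$. Hence the sentence holds in $L$. Since $L$ inherits the irreducibility of $0$ and $1$ from $\M_n$, it embeds into every $\M_m$ by Corollary \ref{cor-jan}.
\end{proof}

For the full theories we use two results of Kuyper. The first was proved for the Medvedev lattice by Dyment \cite{dyment}. A \emph{degree of solvability} is the degree of a problem with exactly one member.

\begin{prop}{\rm(\cite[Proposition 8.1]{levels})}\label{prop-solvability}
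For every $n\in\omega+1$, an element $a$ of $\M_n$ is a degree of solvability if and only if there is a least element strictly above $a$.
\end{prop}

\begin{thm}{\rm(\cite[Theorem 8.4]{levels})}\label{thm-kuyper}
If $n<m\leq\omega$ and $m\geq 2$, then the lattices $\M_n$ and $\M_m$ are not elementarily equivalent.
\end{thm}

In the formulas below, $p,p',q,r$ range over degrees of solvability. By Proposition \ref{prop-solvability}, this restriction is expressed by the same first-order formula at all levels. Note also that, for every $n$, we have $\A\leq_n\{f\}$ if and only if $f$ computes a member of $\A$.

Let $\mathrm{Min}(p,a)$ be the formula
\[a\leq p\ \wedge\ \forall p'\,(a\leq p'\leq p\Rightarrow p'=p).\]
Let $\mathrm{Iso}(p,a,b,u,v)$ be the conjunction of $\mathrm{Min}(p,a)$ and
\[\exists q\,\Bigl(b\leq q\ \wedge\ v\not\leq p\oplus q\ \wedge\ \forall p'\,\bigl((\mathrm{Min}(p',a)\wedge u\leq p'\oplus q)\Rightarrow p'=p\bigr)\Bigr).\]
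Informally, some solution $q$ of $b$ forces any reduction of $u\otimes v$ to $a\oplus b$ to isolate $p$ among the minimal solutions of $a$. Let $\theta$ be the sentence
\[\forall a,b,u,v\,\Bigl(u\otimes v\leq a\oplus b\ \Rightarrow\ \exists r\,\forall p\,\bigl(\mathrm{Iso}(p,a,b,u,v)\Rightarrow p\leq r\bigr)\Bigr).\]

\begin{thm}\label{thm-theta}
For $n\in\omega+1$, the sentence $\theta$ holds in $\M_n$ if and only if $n=0$.
\end{thm}
\begin{proof}
First let $n=0$. Let $\A,\B,\UU,\V$ represent $a,b,u,v$, and let $\Phi$ be a Turing functional which maps $\A\oplus\B$ into $0\conc\UU\cup 1\conc\V$. For every $p$ with $\mathrm{Min}(p,a)$, minimality allows us to choose an $f_p\in\A$ such that $\{f_p\}$ has degree $p$.

Suppose that $\mathrm{Iso}(p,a,b,u,v)$ holds, with witness $q$. Since $b\leq q$, there is a $g\in\B$ such that the degree of $\{g\}$ is at most $q$. Since $v\not\leq p\oplus q$, the function $f_p\oplus g$ computes no member of $\V$, and so $\Phi(f_p\oplus g)(0)=0$. Let $\sigma_p$ be an initial segment of $f_p$ which contains all values of $f_p$ read in this computation.

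If $\mathrm{Min}(p',a)$ holds and $f_{p'}$ extends $\sigma_p$, then $\Phi(f_{p'}\oplus g)(0)=0$ as well. Hence $\Phi(f_{p'}\oplus g)\in 0\conc\UU$, so $u\leq p'\oplus q$, and therefore $p'=p$. This shows that $p\mapsto\sigma_p$ is injective. So only countably many $p$ satisfy $\mathrm{Iso}(p,a,b,u,v)$, and a function computing all of the corresponding $f_p$ provides the bound $r$.

\medskip
Now let $n\geq 1$. Enumerate the classes $\PP_0,\PP_1,\PP_2$ of Lemma \ref{lem-independent} without repetitions as $(X_t)$, $(Y_t)$ and $(Z_t)$, where $t$ ranges over $2^\omega$. Put $f_t=X_t\oplus Y_t$ and $g_t=X_t\oplus Z_t$, and let $a,b,u,v$ be the degrees of
\begin{align*}
\A&=\{f_t\mid t\in 2^\omega\},&\UU&=\{f_t\oplus g_t\mid t\in 2^\omega\},\\
\B&=\{g_t\mid t\in 2^\omega\},&\V&=\{f_t\oplus g_{t'}\mid t\neq t'\}.
\end{align*}
Let $\mathcal{E}$ be the $\Pi^0_1$-class of all functions $(x\oplus y)\oplus(x'\oplus z)$ with $x=x'$. A member of $\A\oplus\B$ lies in $\UU$ if it lies in $\mathcal{E}$, and in $\V$ otherwise. Both $\mathcal{E}$ and its complement are $\Sigma^0_2$, so $\UU\otimes\V\leq_1\A\oplus\B$ by Proposition \ref{prop-basic}. Thus $u\otimes v\leq a\oplus b$ in $\M_n$.

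By Turing independence the $f_t$ are pairwise Turing incomparable. So the degrees $p$ with $\mathrm{Min}(p,a)$ are exactly the degrees $p_t$ of the problems $\{f_t\}$. Independence also shows that the only member of $\PP_1$ computable from $f_t\oplus g_{t'}$ is $Y_t$, and that the only such member of $\PP_2$ is $Z_{t'}$. Hence distinct members of $\A\oplus\B$ are Turing incomparable.

In particular, $f_t\oplus g_t$ computes no member of $\V$, and $f_{t'}\oplus g_t$ computes a member of $\UU$ only if $t'=t$. So $\mathrm{Iso}(p_t,a,b,u,v)$ holds for every $t$, with the degree of $\{g_t\}$ as the witness $q$. No function computes all of the uncountably many $f_t$, and therefore $\theta$ fails in $\M_n$.
\end{proof}

In particular, the answer to Kuyper's question whether $\M_0$ and $\M_1$ are elementarily equivalent is negative.

\begin{cor}
No two of the lattices $\M_n$, for $n\in\omega+1$, are elementarily equivalent.
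\end{cor}
\begin{proof}
Combine Theorems \ref{thm-kuyper} and \ref{thm-theta}.
\end{proof}

\end{document}
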